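# Stable limits of multitype Galton–Watson trees: a sharp criterion and exact conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** For critical, positive recurrent Galton–Watson forests with finitely or countably many types, we give a necessary and sufficient condition for the height process to have a non-trivial continuous scaling limit. The limit is always a stable height process. With finitely many types, the condition is that one explicit real random variable lies in a stable domain of attraction. Under this condition alone, the tree conditioned on the exact value of a linear combination of its type counts converges to the stable tree. We also find the limit under several linear constraints. It is the Brownian tree when the variance is finite, but for index $\alpha<2$ it is in general not the stable tree.

## 1. Introduction

### 1.1 Setting

The set of types is finite or countable. Vertices reproduce independently. A vertex of type $i$ has a random finite ordered list of typed children, whose law depends only on $i$. Let $\xi^i$ be the row vector counting these children by type, and let $M=(m_{ij})$ be the matrix with rows $m_i=\mathbb E\xi^i$. We assume throughout:

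**(A)** $M$ is irreducible, and there are positive vectors $a,b$ with $aM=a$, $Mb=b$ and $\sum_i a_i=\sum_i a_ib_i=1$. Some type does not almost surely have exactly one child.

For finitely many types, (A) says that the process is irreducible, critical and non-degenerate.

For a tree or forest $F$, let $H^F_j$ be the height of vertex number $j\ge0$ in depth-first order, with $H^F_j=0$ for $j\ge\#F$. For $\alpha\in(1,2]$, let $Y$ be the Lévy process with $\mathbb Ee^{-\lambda Y_t}=e^{t\lambda^\alpha}$. Let $H$ be its continuous height process [6]. Let $H^{\rm exc}$ be the normalized excursion of $H$, extended by $0$ after time $1$; it codes the $\alpha$-stable tree. The symbol $\Rightarrow$ denotes convergence in law, in the Skorokhod topology for processes.

### 1.2 Best previous results

*Forests.* Miermont [12] proved convergence to reflected Brownian motion for finitely many types and finite variance. Berzunza [3, Theorem 1] obtained the stable height process for finitely many types. He assumes that the multivariate Laplace exponent of each $\xi^i$ has a pure power expansion, or is negligible at the leading order.

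De Raphélis [14] treated countably many types under (A), finite variance and two tail conditions recalled below. In [15] he obtained stable limits for the particular countable-type forests arising from random walks in random environment. Horton and Powell [10] treat branching Markov processes with finite variance.

*Conditioned trees with finitely many types.* Convergence to the Brownian tree, given the number of vertices of one type, is due to Miermont [12] under exponential moments and to Haas and Stephenson [8] under finite variance. The latter mention the stable case as a further goal. Addario-Berry, Beltran, Stufler and Thévenin [1] condition on a linear combination of the type counts, or on several counts at once, under exponential moments. In the stable case, [3, Theorem 3] covers alternating two-type trees in which one offspring law is geometric.

### 1.3 New results

Fix a type $o$. The *blob* of a type-$o$ vertex $u$ consists of $u$ and of all descendants $v$ such that no vertex on the path $]u,v]$ has type $o$. Its *exits* are the type-$o$ children of its vertices. Let $\nu$ be the number of exits, and let $D$ be one plus the height of the blob. We shall see that $\mathbb E\nu=1$ and $\nu\not\equiv1$. Define $\Psi_o$, $B_n$ and $h_n$ by
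$$\Psi_o(\lambda)=a_o\big(\mathbb Ee^{-\lambda b_o(\nu-1)}-1\big),\qquad n\Psi_o(1/B_n)=1,\qquad h_n=n/B_n .$$

**Theorem 1 (sharp criterion).** *Let $F$ be an infinite sequence of independent trees with roots of type $o$. The following are equivalent.*

*(a) For some $c_n>0$, the process $(H^F_{\lfloor nt\rfloor}/c_n)_{t\ge0}$ converges in law to a continuous process that is not almost surely identically zero.*

*(b) $\Psi_o$ is regularly varying at $0$ with some index $\alpha\in(1,2]$, and $n\mathbb P(D>h_n)\to0$.*

*In that case $(H^F_{\lfloor nt\rfloor}/h_n)_{t\ge0}\Rightarrow H$. The same convergence then holds for any deterministic sequence of root types taking finitely many values.*

When $\nu$ has finite variance, (b) reads $x^2\mathbb P(D>x)\to0$. This is the first tail condition of [14], which is therefore necessary.

The second condition of [14] is that the expected number of exits at depth greater than $x$ is $o(x^{-2})$. Theorem 1 removes it. It does not follow from the other assumptions. For example, let type $o$ start, with probability $cj^{-16/5}$, a path of $j$ auxiliary types ending in $\lfloor\sqrt j\rfloor$ exits, and be childless otherwise, with $c$ chosen so that $\mathbb E\nu=1$.

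**The remaining theorems concern $d<\infty$ types.** Let $\mathbf Z^i=\xi^i-m_i$, and let $\mathbf Z$ be the mixture of the $\mathbf Z^i$ with weights $a_i$. Put
$$Z=\langle\mathbf Z,b\rangle,\qquad \Psi(\lambda)=\mathbb Ee^{-\lambda Z}-1 .$$

**Theorem 2 (explicit criterion).** *Under (A) alone, $\Psi_o(\lambda)\sim\Psi(\lambda)$ as $\lambda\downarrow0$, and $D$ has an exponential tail. Hence (a) is equivalent to:*

**(S)** *$\Psi$ is regularly varying at $0$ with some index $\alpha\in(1,2]$.*

By the classical Tauberian theorem [4, Theorem 8.1.6], (S) means that $Z$ is in the domain of attraction of an $\alpha$-stable law. The hypotheses of [3] give the special case $\Psi(\lambda)\sim(\bar c\lambda)^\alpha$. Condition (S) allows slowly varying factors and requires no multivariate regularity. No individual $\xi^i$ need be in a domain of attraction: two types may carry a regularly varying tail on alternate blocks $[2^{2^k},2^{2^{k+1}})$.

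Now let $T$ be a tree with root type $o$, and let $N(T)\in\mathbb Z^d$ be its vector of type counts. Let $\Gamma:\mathbb R^d\to\mathbb R^r$ be linear with integer coefficients, of any signs, and suppose $\Gamma a\ne0$. Let $T_n$ be $T$ conditioned on
$$\mathcal E_n=\{\Gamma N(T)=\gamma_n\},\qquad\text{where }\gamma_n=n\Gamma a+o(n).$$
Here $n$ runs through any infinite set of integers for which $\mathbb P(\mathcal E_n)>0$. No aperiodicity is assumed.

**Theorem 3 (one constraint).** *If (S) holds and $r=1$, then $\#T_n/n\to1$ in probability and*
$$(H^{T_n}_{\lfloor nt\rfloor}/h_n)_{t\ge0}\Rightarrow H^{\rm exc}.$$

For several constraints we need a multivariate hypothesis. Let $\mathbf Z_1,\mathbf Z_2,\dots$ be independent copies of $\mathbf Z$.

**(V)** Condition (S) holds, and $(\mathbf Z_1+\dots+\mathbf Z_n)/B_n\Rightarrow\mathbf X_1$, where the supports of $\mathbf X_1$ and $\mathbf Z$ span the same linear space.

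This always holds when the variances are finite. Let $\mathbf X$ be the corresponding strictly stable Lévy process, and let $\varpi$ be the orthogonal projection of $\mathbb R^r$ onto $(\Gamma a)^\perp$. Write $e_o$ for the unit vector of type $o$. Every $z\in\mathbb R^d$ can be written $z=xe_o+v(\mathrm{Id}-M)$, with $x=\langle z,b\rangle/b_o$ and $v$ unique modulo $\mathbb Ra$. Set
$$\Lambda z=(b_ox,\varpi\Gamma v),\qquad \mathbf Y=\Lambda\mathbf X .$$
The first coordinate of $\mathbf Y$ is $Y$. Let $V$ be the span of the support of $\mathbf Y_1$, let $p=\dim V$, and let $g_t$ be the density of $\mathbf Y_t$ on $V$.

Let $\mathbf n$ be the Itô measure of the excursions of $Y$ above its infimum, with local time $-\inf Y$ and duration $\zeta$. Under $\mathbf n$ we also record the increments of $\mathbf Y$.

**Theorem 4 (several constraints).** *Assume (V) and $(0,\varpi\gamma_n/B_n)\to y$. Then $\#T_n/n\to1$ in probability and $(H^{T_n}_{\lfloor nt\rfloor}/h_n)_{t\ge0}\Rightarrow H^y$. The limit is continuous and vanishes on $[1,\infty)$. For $0<t<1$ and bounded measurable $f$,*
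$$\mathbb Ef\big(H^y|_{[0,t]}\big)=\mathbf n\left[f\big(H|_{[0,t]}\big)\,\frac{Y_t\,g_{1-t}(y-\mathbf Y_t)}{(1-t)\,g_1(y)}\,;\ \zeta>t\right].\tag{1}$$
*If $\alpha=2$ or $p=1$, then $H^y$ has the law of $H^{\rm exc}$. If $\alpha<2$ and $p\ge2$, it does not have the law of any constant multiple of $H^{\rm exc}$.*

By passing to subsequences, finite variance and $\gamma_n=n\Gamma a+O(\sqrt n)$ therefore suffice for convergence to the Brownian excursion. As usual, these limits imply Gromov–Hausdorff–Prokhorov convergence of the trees. So second moments can replace exponential moments in both irreducible scaling limits of [1]. We do not address the reducible models or the height tail bounds of [1].

The last case of Theorem 4 occurs in simple examples. Take a critical offspring law with full support and tail $\sim cx^{-\alpha}$, where $1<\alpha<2$. Give all the children of each vertex a common type in $\{1,2\}$, chosen by a fair coin. Conditioned on having $2m$ vertices, the tree converges to the stable tree. Conditioned on having $m$ vertices of each type, it has $p=2$, and its height process has a different limit.

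**Methods.** The reduction to blobs comes from [12, 14]. The main step for Theorem 1 is a maximal inequality modelled on that of Hoffmann-Jørgensen [9], iterated over scales. For conditioned trees we follow the scheme of absolute continuity and mirror symmetry used for one type in [11]. It is made possible here by Lemmas 8 and 9, which need no additional moments.

Constants $c,C>0$ may change from line to line.

## 2. The reduced forest

For a blob, let $N^{\rm b}$ be its vector of type counts and $w$ its size. Let $\ell_1,\dots,\ell_\nu\le D$ be the depths of its exits, in depth-first order.

Let $(I_h)$ be the Markov chain with transition probabilities $m_{ij}b_j/b_i$, started at $o$, and let $\tau$ be its return time to $o$. It is irreducible with invariant probability $(a_ib_i)$. The expected number of vertices whose ancestral types are $o,i_1,\dots,i_h$ is
$$(b_o/b_{i_h})\,\mathbb P(I_1=i_1,\dots,I_h=i_h).$$
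Summing over paths gives, for $f\ge0$,
$$\mathbb E\sum_{j\le\nu}f(\ell_j)=\mathbb Ef(\tau),\qquad \mu:=\mathbb E\tau=\frac1{a_ob_o},\qquad \mathbb EN^{\rm b}=\frac a{a_o},\qquad \mathbb Ew=\frac1{a_o}.\tag{2}$$
In particular $\mathbb E\nu=1$.

Explore a blob in depth-first order. At each vertex, add the $b$-weights of its children and subtract its own. This gives a martingale bounded below by $-b_o$. Its terminal value $b_o(\nu-1)$ has mean zero, so it is uniformly integrable. If $\nu\equiv1$, the martingale vanishes, so every vertex has a child. Then $\sum_{i,j}a_im_{ij}=1$ forces exactly one child, contrary to (A). Thus $\mathbb P(\nu=0)>0$ and $\Psi_o(\lambda)\ge c\lambda^2$.

Let $F$ have roots of type $o$, and list its type-$o$ vertices $u_0,u_1,\dots$ in depth-first order. Their blobs are i.i.d.; write $\nu_k,w_k,D_k$ for their statistics. Joining each $u_k$ to its exits gives the *reduced forest*. It is a critical single-type Galton–Watson forest whose edges carry the lengths $\ell$. We use the following notation.

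- $R_k$ is the height of $u_k$ in the reduced forest.
- $L_k$ is the height of $u_k$ in $F$, and $t_k$ is its depth-first index in $F$.
- $S_k=\sum_{j<k}(\nu_j-1)$ and $D_k^*=\max_{j\le k}D_j$.
- $\sigma=\inf\{k:S_k=-1\}$ is the size of the first reduced tree. It is finite and has infinite mean.

Suppose that $\Psi_o$ is regularly varying with index $\alpha\in(1,2]$. Then $B_n$ and $h_n$ are regularly varying with indices $1/\alpha$ and $1-1/\alpha$, and Laplace transforms give $b_oS_{\lfloor a_on\rfloor}/B_n\Rightarrow Y_1$. The theorem of Duquesne and Le Gall [6, Theorem 2.3.2 and Corollary 2.5.1] states that in this situation
$$\big(b_oS_{\lfloor a_ont\rfloor}/B_n,\ \mu R_{\lfloor a_ont\rfloor}/h_n\big)_{t\ge0}\Rightarrow(Y,H).\tag{3}$$

If vertex number $j$ of $F$ lies in the blob of $u_i$, put $A_j=R_i$. For $t_k\le j<t_{k+1}$,
$$R_{k+1}-1\le A_j\le R_k,\qquad |H^F_j-\mu A_j|\le D_k^*+\max_{i\le k}|L_i-\mu R_i|.\tag{4}$$
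Indeed, $u_i$ is an ancestor of $u_k$. The reduced parent of $u_{k+1}$, if it exists, is an ancestor of vertex $j$. (A vertex counts as its own ancestor.) Finally, $0\le H^F_j-L_i\le D_i$.

The next two lemmas use only (A).

**Lemma 5.** *Almost surely $t_k/k\to1/a_o$.*

*Proof.* We have $t_k\le\sum_{j<k}w_j$, and the difference is at most the sum of $w_j$ over the strict ancestors $u_j$ of $u_k$. Let $\sigma_j$ be the size of the reduced subtree rooted at $u_j$. For fixed $K$, the difference is at most
$$\sum_{j<k}w_j\mathbf 1_{\{\sigma_j>K\}}+\sum_{k-K\le j<k}w_j .$$
By the ergodic theorem, this divided by $k$ tends to $\mathbb E[w_0;\sigma>K]$. Let $K\to\infty$ and use (2). ∎

For $q>0$, define $\Phi(q)$ by $e^{-\Phi(q)}=\mathbb Ee^{-q\sigma}$, and put $\kappa(q)=(1-e^{-q})/(1-e^{-\Phi(q)})$. The branching property and $\mathbb E\sigma=\infty$ give
$$\Psi_o(\Phi(q)/b_o)=a_o(e^q-1),\qquad \kappa(q)\sim q/\Phi(q)\to0\quad(q\downarrow0).\tag{5}$$
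So if $\Psi_o$ is regularly varying with index $\alpha\in(1,2]$, then $h_n\kappa(1/n)$ has a positive finite limit.

Let $G=G_q$ be independent of $F$, with $\mathbb P(G\ge k)=e^{-qk}$ for $k\ge0$. Let $\mathbf e$ be a standard exponential variable.

**Lemma 6.** *As $q\downarrow0$, $\kappa(q)(R_G,L_G)\Rightarrow(\mathbf e,\mu\mathbf e)$. For $f\ge0$, the expected sum of $f(\ell)$ over the reduced ancestral edges of $u_G$ is at most $\mathbb Ef(\tau)/\kappa(q)$.*

*Proof.* Define a measure $\rho_q$ on the positive integers by
$$\rho_q(f)=e^{-q}\,\mathbb E\sum_{j\le\nu}e^{-(j-1)\Phi(q)}f(\ell_j).$$
By (2), it increases to the law of $\tau$ as $q\downarrow0$.

The index of a reduced vertex counts the vertices of earlier trees, its strict ancestors, and the vertices of the subtrees to the left of its ancestral line. Summing over all possible positions of the vertex and using independence gives
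$$\mathbb P(R_G=h,\text{ the ancestral lengths are }l_1,\dots,l_h)=\kappa(q)\prod_{i\le h}\rho_q(\{l_i\}).$$
These probabilities sum to one, so $\rho_q(1)=1-\kappa$, where $\kappa=\kappa(q)$. The expected sum in the statement is therefore $\rho_q(f)/\kappa$. Also, for $\lambda,\lambda'\ge0$, dominated convergence gives
$$\mathbb Ee^{-\kappa(\lambda R_G+\lambda'L_G)}=\frac{\kappa}{\kappa+\int(1-e^{-\kappa(\lambda+\lambda'l)})\,\rho_q(dl)}\longrightarrow\frac1{1+\lambda+\mu\lambda'}.\qquad∎$$

## 3. Proof of Theorem 1

### 3.1 Sufficiency

Assume (b). Since $h_n$ is regularly varying with positive index, $n\mathbb P(D>\varepsilon h_n)\to0$ for every $\varepsilon>0$. Hence $D^*_{\lfloor Cn\rfloor}/h_n\to0$ in probability for every $C$.

**Lemma 7.** *$\max_{k\le n}|L_k-\mu R_k|/h_n\to0$ in probability.*

*Proof.* Fix $K$. Let $L'_k$ be the sum of the ancestral lengths of $u_k$ that exceed $K$. Put $L_n^*=\max_{k\le n}L'_k$ and $\mu_K=\mathbb E[\tau;\tau>K]$.

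*Short edges.* By (2), in one reduced tree the expected number of vertices at height $h$ with ancestral lengths $l_1,\dots,l_h$ is $\prod_i\mathbb P(\tau=l_i)$. Apply Hoeffding's inequality and a union bound over the first $n+1$ trees. The probability that some $k\le n$ satisfies
$$R_k\le Ch_n\quad\text{and}\quad|L_k-L'_k-(\mu-\mu_K)R_k|>\varepsilon h_n$$
is at most $2(n+1)(Ch_n+1)\exp(-2\varepsilon^2h_n/(CK^2))$, which tends to $0$.

By (3), $\max_{k\le n}R_k/h_n$ is tight. Since $\mu_K\to0$, it remains to prove
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P(L_n^*>\varepsilon h_n)=0.\tag{6}$$

*A maximal inequality.* Use a superscript $(i)$ for quantities built from the blobs $i,i+1,\dots$. The shifted forest consists of the subtrees rooted at $u_i$, at the later siblings of its ancestors, and at later roots. Therefore
$$L'^{(i)}_j\le L'_{i+j}\le L'_{i^-}+D_i^*+L'^{(i)}_j.\tag{7}$$
Here $i^-$ is the index of the reduced parent of $u_i$, and $L'_{i^-}=0$ if $u_i$ is a root.

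The left inequality shows that $\mathbb EL'_k$ is nondecreasing in $k$. Lemma 6 with $q=1/n$ then gives
$$\mathbb EL'_k\le C_0\mu_Kh_n\qquad(k\le n),\tag{8}$$
with $C_0$ independent of $K$ and $n$.

Apply the right inequality at the first index $i$ with $L'_i>x$. Whether this index equals $i$ is determined by the blobs before $i$, so the shifted blobs are an independent copy of the original sequence. Since $L'_{i^-}\le x$, we obtain, for $x,x'\ge0$,
$$\mathbb P(L_n^*>2x+x')\le\mathbb P(L_n^*>x)^2+\mathbb P(D_n^*>x').\tag{9}$$

*Iteration over scales.* Fix an integer $J$ with $J^{1-1/\alpha}>4$. Let $x_n$ be the least $x\ge0$ with $\mathbb P(L_n^*>x)\le1/(4J)$. Choose $\delta_n\to0$ with $\mathbb P(D^*_{Jn}>\delta_nh_n)\to0$. By (7),
$$L^*_{Jn}\le\sum_{i<J}L'_{in}+D^*_{Jn}+\max_{i<J}L_n^{*(in)}.$$
By (8), the sum exceeds $8J^2C_0\mu_Kh_{Jn}$ with probability at most $1/(8J)$. By (9), the maximum exceeds $2x_n+\delta_nh_n$ with probability at most $1/(16J)+o(1)$. So for large $n$,
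$$x_{Jn}\le2x_n+2\delta_nh_n+8J^2C_0\mu_Kh_{Jn}.$$
Eventually $h_{Jn}\ge4h_n$, whence
$$\frac{x_{Jn}}{h_{Jn}}\le\frac12\,\frac{x_n}{h_n}+8J^2C_0\mu_K+o(1).$$
Iterate along the powers of $J$, and use the monotonicity of $x_n$ between them. This gives $\limsup x_n/h_n\le C_J\mu_K$, with $C_J$ independent of $K$. For large $K$, the $\limsup$ in (6) is thus at most $1/(4J)$. As $J$ can be arbitrarily large, (6) follows. ∎

By (3), (4) and Lemma 5, $(\mu A_{\lfloor nt\rfloor}/h_n)\Rightarrow H$. By (4) and Lemma 7, $(H^F_{\lfloor nt\rfloor}/h_n)\Rightarrow H$.

Now let the root types range over a finite set. Call a vertex *initial* if it has no ancestor of type $o$. Deleting the initial vertices leaves an i.i.d. forest $F'$ with roots of type $o$.

Every type occurs in a blob with positive probability. So the initial part of a tree has finite mean size, and its height has tail at most $C\mathbb P(D>x)$. Whole trees have infinite mean size. By the law of large numbers, the first $n$ vertices of $F$ meet $o(n)$ trees and include $o(n)$ initial vertices. The largest height of an initial part among the first $n$ trees is $o(h_n)$ in probability.

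In depth-first order, initial vertices occur only between trees of $F'$, where $H^{F'}$ returns to $0$. Thus, up to times of order $n$, $H^F$ and $H^{F'}$ differ by a time change of size $o(n)$ and an error $o(h_n)$. They have the same limit.

### 3.2 Necessity

Assume (a), with limit $X$. Fix $q>0$ and take $G=G_{q/n}$. By Lemma 5,
$$L_G/c_n=H^F_{t_G}/c_n\Rightarrow X_{\mathbf e/(qa_o)},$$
with $\mathbf e$ independent of $X$. This limit is finite and not almost surely zero. Comparison with Lemma 6 shows that $c_n\kappa(q/n)$ tends to some $k(q)\in(0,\infty)$, and that $X_{\mathbf e/(qa_o)}$ is exponential with mean $\mu/k(q)$. By (5),
$$\Phi(q/n)/\Phi(1/n)\to qk(1)/k(q)\qquad\text{for every }q>0.$$

The function $\Phi$ is increasing and concave, with $\Phi(0)=0$. So $\Phi(qx)/\Phi(x)$ has the same limit as $x\downarrow0$ through the reals. Hence $\Phi$ is regularly varying with some index $\theta$, and $k(q)=k(1)q^{1-\theta}$.

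Since $X$ is continuous and $X_0=0$, we have $k(q)\to\infty$ as $q\to\infty$. Thus $\theta<1$. Since $\Psi_o(\lambda)\ge c\lambda^2$, (5) gives $\theta\ge1/2$. By (5) again, $\Psi_o$ is regularly varying with index $\alpha=1/\theta\in(1,2]$, and $c_n/h_n$ has a positive finite limit.

It remains to control $D$. The convergence $(\mu A_{\lfloor nt\rfloor}/h_n)\Rightarrow H$ used only regular variation. So the processes
$$\Delta_n(t)=\big(H^F_{\lfloor nt\rfloor}-\mu A_{\lfloor nt\rfloor}\big)/h_n$$
are tight, with continuous subsequential limits. Lemma 6 gives $\Delta_n(t_G/n)=(L_G-\mu R_G)/h_n\to0$ in probability. Every subsequential limit therefore vanishes at an independent exponential time, and hence vanishes identically. So $\Delta_n\to0$ in probability, uniformly on compact sets.

The function $A$ is constant on each blob. Hence the largest height of a blob completely explored by time $Cn$ is $o(h_n)$ in probability. By (3), Lemma 5 and $\inf Y=-\infty$, the first $n$ blobs are completely explored by time $Cn$ with probability arbitrarily close to $1$, for $C$ large. Thus $\max_{k<n}D_k/h_n\to0$ in probability. The $D_k$ are i.i.d., so $n\mathbb P(D>h_n)\to0$. ∎

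## 4. Finitely many types

### 4.1 Proof of Theorem 2

The path formula preceding (2) gives $\mathbb P(D>h)\le C\mathbb P(\tau>h)$ for integers $h$. For a finite irreducible chain this decays exponentially.

List the vertices of a blob in depth-first order as $v_0,\dots,v_{w-1}$. Let $U_k$ be the sum of the centred offspring vectors of $v_0,\dots,v_{k-1}$. Counting children gives
$$U:=U_w=(\nu-1)e_o+N^{\rm b}(\mathrm{Id}-M).\tag{10}$$
Take $z=-\lambda b$ with $\lambda\in[0,1]$, or $z=\mathrm i\eta$ with $\eta\in\mathbb R^d$. The variables $e^{\langle z,U_k\rangle}$ are uniformly bounded, because $\langle U_k,b\rangle\ge-b_o$. Telescope, and condition each term on the past. As $\mathbb Ew<\infty$, we get
$$\mathbb Ee^{\langle z,U\rangle}-1=\sum_i\big(\mathbb Ee^{\langle z,\mathbf Z^i\rangle}-1\big)\ \mathbb E\sum_{k<w}\mathbf 1_{\{v_k\text{ has type }i\}}e^{\langle z,U_k\rangle}.\tag{11}$$
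By dominated convergence and (2), the last expectation tends to $a_i/a_o$ as $z\to0$. For $z=-\lambda b$, each bracket is nonnegative by Jensen's inequality, and $\langle U,b\rangle=b_o(\nu-1)$. Thus $\Psi_o\sim\Psi$. The equivalence now follows from Theorem 1. ∎

### 4.2 The walk that records the constraints

We prove Theorems 3 and 4 together. For Theorem 3, set $V=\mathbb R$, $p=1$, $\mathbf Y=Y$ and $y=0$.

Let $W_k\in\mathbb Z^{1+r}$ be the sum of $(\nu-1,\Gamma N^{\rm b})$ over the first $k$ blobs. Let $\mathbb L$ be the group generated by the support of $W_1$, and let $E$ be its real span. Define linear maps
$$\vartheta(x,\gamma)=\langle\gamma,\Gamma a\rangle/|\Gamma a|^2,\qquad \Pi(x,\gamma)=(b_ox,\varpi\gamma).$$
The kernel of $\Pi$ is spanned by $\mathbb EW_1=(0,\Gamma a/a_o)\in E$, and $\vartheta(\mathbb EW_1)=1/a_o$. We claim that $\Pi(E)=V$ and
$$\left(\frac{\vartheta(W_{\lfloor a_ont\rfloor})}n,\ \frac{\Pi W_{\lfloor a_ont\rfloor}}{B_n},\ \frac{\mu R_{\lfloor a_ont\rfloor}}{h_n}\right)_{t\ge0}\Rightarrow(t,\mathbf Y_t,H_t)_{t\ge0}.\tag{12}$$

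For $r=1$, this follows from (3) and the law of large numbers.

Under (V), positivity of $b$ gives $|\mathbf Z^i|\le C(1+|\langle\mathbf Z^i,b\rangle|)$. For real $x$,
$$|e^{\mathrm ix}-1-\mathrm ix|\le2\min(x^2,|x|)\le C(e^{-x}-1+x).$$
Since $\Psi(\lambda)\ge c\lambda^2$ near $0$, it follows that $|\mathbb Ee^{\mathrm i\langle\eta,\mathbf Z^i\rangle}-1|\le C\Psi(|\eta|)$ for small $\eta$. Then (11) gives, for fixed $\eta$,
$$a_on\big(\mathbb Ee^{\mathrm i\langle\eta,U\rangle/B_n}-1\big)-n\big(\mathbb Ee^{\mathrm i\langle\eta,\mathbf Z\rangle/B_n}-1\big)\to0.$$
So the walk with steps $U/B_n$, at times $\lfloor a_ont\rfloor$, converges to $\mathbf X$. By (10), $\Pi W_1=\Lambda U$. This proves the convergence of the middle coordinate in (12). It holds jointly with (3), because $H$ is a measurable function of $Y$.

The convergence implies $V\subset\Pi(E)$. Conversely, $U$ lies in the span of the support of $\mathbf Z$, so (V) gives $\Pi(E)\subset V$. The claim is proved.

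In particular, $(\vartheta,\Pi)$ identifies $E$ with $\mathbb R\times V$, and $\mathbb L$ with a lattice of full rank in it.

Write $\mathbb Ee^{\mathrm i\langle\eta,\mathbf Y_t\rangle}=e^{-t\psi(\eta)}$. Strict stability and the definition of $V$ give $\operatorname{Re}\psi(\eta)\ge c|\eta|^\alpha$ on $V$. Hence $g_t(v)$ is jointly continuous, is bounded for $t$ bounded away from $0$, and tends to $0$ as $|v|\to\infty$.

It is also classical that $g_1>0$ everywhere; here is the reason. By stability, the set $O=\{g_1>0\}$ contains $\sum c_ix_i$ whenever $x_i\in O$, $c_i\ge0$ and $\sum c_i^\alpha=1$. The mean $0$ is interior to the convex hull of $O$. So every point of $V$ is a positive combination of points of $O$ with $\sum c_i^\alpha>1$. As $\alpha>1$, splitting the coefficients into smaller parts brings this sum down to exactly $1$.

## 5. Two estimates

The type frequencies are exponentially concentrated under (A) alone. The reason is that criticality turns lower deviation bounds into two-sided ones.

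**Lemma 8.** *For every $\varepsilon>0$ there are $c,C>0$ with*
$$\mathbb P(\#T=k,\ |N(T)-ka|>\varepsilon k)\le Ce^{-ck}.$$
*Consequently, $\mathbb P(\mathcal E_n,\ |N(T)-na|>\varepsilon n)\le Ce^{-cn}$.*

*Proof.* Construct $T$ by giving its successive type-$i$ vertices i.i.d. offspring lists, with count vectors $\xi^i_1,\xi^i_2,\dots$. Fix $\delta>0$. The coordinates are nonnegative, so we may truncate them and apply Hoeffding's inequality. Outside an event of probability at most $Ce^{-ck}$,
$$\sum_{s\le l}\xi^i_s(j)\ge lm_{ij}-\delta k\qquad\text{for all }i,j\text{ and all }l\le k.$$
If this holds and $\#T=k$, then every coordinate of $z=N(T)(\mathrm{Id}-M)$ is at least $-d\delta k$. But $\langle z,b\rangle=0$ and $b>0$. So $|z|\le C_1\delta k$, where $C_1$ depends only on $M$.

The vector $N(T)-ka$ has coordinate sum zero and is mapped to $z$ by $\mathrm{Id}-M$. This map is injective on such vectors, since its left kernel is $\mathbb Ra$. Taking $\delta$ small proves the first bound.

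On $\mathcal E_n$ we have $k=\#T\ge cn$. If also $|N(T)-ka|\le\varepsilon'k$ with $\varepsilon'$ small, applying $\Gamma$ gives $k/n=1+O(\varepsilon')+o(1)$. Summing the first bound over $k\ge cn$ proves the second. ∎

The next lemma is a smoothed multivariate renewal theorem; compare [2]. It uses only a first moment in the direction of the drift.

**Lemma 9.** *There is $c_0>0$ such that, for every smooth $\chi$ with compact support in $(0,\infty)$,*
$$B_n^p\sum_j\chi\Big(\frac j{a_on}\Big)\mathbb P(W_j=z)=c_0\,\chi\Big(\frac{\vartheta(z)}n\Big)\,g_{\vartheta(z)/n}\Big(\frac{\Pi z}{B_n}\Big)+o(1),$$
*uniformly in $z\in\mathbb L$. The main term is read as $0$ when $\vartheta(z)\le0$.*

*Proof.* For $(s,\eta)\in\mathbb R\times V$, put $\varphi(s,\eta)=\mathbb Ee^{\mathrm is\vartheta(W_1)+\mathrm i\langle\eta,\Pi W_1\rangle}$. The set $\{\varphi=1\}$ is $2\pi$ times the dual lattice of $\mathbb L$. Let $\Omega$ be its closed Voronoi cell around $0$. We first show that
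$$|1-\varphi(s,\eta)|\ge c\big(|s|+\Psi_o(|\eta|)\big)\quad\text{on }\Omega.\tag{13}$$

By (12), $a_on(1-\varphi(0,\eta/B_n))\to\psi(\eta)$ uniformly on $1\le|\eta|\le2$. Given a small $\eta\neq0$, choose $n$ with $1\le B_n|\eta|\le2$. We see that $\omega=1-\varphi(0,\eta)$ satisfies
$$\operatorname{Re}\omega\ge c|\omega|\quad\text{and}\quad|\omega|\ge c\Psi_o(|\eta|).$$
Since $\varphi$ is continuously differentiable,
$$1-\varphi(s,\eta)=\omega-\mathrm is/a_o+o(|s|)\qquad\text{as }(s,\eta)\to0.$$
The bound $\operatorname{Re}\omega\ge c|\omega|$ implies $|\omega-\mathrm is/a_o|\ge c(|\omega|+|s|)$. This proves (13) near $0$. On the rest of $\Omega$ it follows by compactness, because $\varphi\ne1$ there.

Define
$$F_n(s,\eta)=\frac1{a_on}\sum_j\chi\Big(\frac j{a_on}\Big)\varphi\Big(\frac sn,\frac\eta{B_n}\Big)^j$$
when $(s/n,\eta/B_n)\in\Omega$, and $F_n=0$ otherwise. By Fourier inversion on $\mathbb L$, the left side of the lemma is a fixed positive constant times
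$$\int e^{-\mathrm is\vartheta(z)/n-\mathrm i\langle\eta,\Pi z\rangle/B_n}F_n(s,\eta)\,ds\,d\eta .$$
By (12) and bounded convergence, $F_n(s,\eta)$ tends to $\int\chi(t)e^{\mathrm ist-t\psi(\eta)}dt$. This is the Fourier transform of $(t,v)\mapsto\chi(t)g_t(v)$. It therefore suffices to prove that $F_n$ converges in $L^1$.

Summing by parts $m$ times gives
$$\Big|(1-\varphi)^m\sum_j\chi(j/(a_on))\varphi^j\Big|\le C_mn^{1-m}.$$
Hence $|F_n(s,\eta)|\le C_m(1+n|1-\varphi(s/n,\eta/B_n)|)^{-m}$. Convexity gives $n\Psi_o(|\eta|/B_n)\ge|\eta|$ for $|\eta|\ge1$. By (13),
$$|F_n(s,\eta)|\le C_m(1+|s|+|\eta|)^{-m}.$$
Take $m=p+2$ and apply dominated convergence. ∎

## 6. Proofs of Theorems 3 and 4

Take $T$ to be the first tree of $F$, and put $z_n=(-1,\gamma_n)$. Then $\mathcal E_n=\{W_\sigma=z_n\}$, so $z_n\in\mathbb L$. Moreover $\vartheta(z_n)/n\to1$ and $\Pi z_n/B_n\to y$. In particular $y\in V$.

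### Step 1. The conditional density

Let $\sigma_x$ be the hitting time of $-x$ by $S$. If $z$ has first coordinate $-x<0$, the cycle lemma gives
$$\mathbb P(\sigma_x=j,\ W_j=z)=\frac xj\,\mathbb P(W_j=z).$$

Fix $t\in[0,1)$ and put $k=\lfloor a_ont\rfloor$. Let $\mathcal F_k$ be generated by the first $k$ blobs. Choose a smooth $\chi$ with compact support in $(0,\infty)$, such that $0\le\chi\le1$ and $\chi=1$ near $1-t$. The function $\mathcal G(u,v)=\chi(u)g_u(v)/u$ is bounded and continuous.

Apply the Markov property, the cycle lemma, and Lemma 9 with the function $\chi(u)/u$. We obtain
$$\mathbb E\Big[\mathbf 1_{\mathcal E_n}\chi\Big(\frac{\sigma-k}{a_on}\Big)\,\Big|\,\mathcal F_k\Big]=\frac{c_0(S_k+1)\mathbf 1_{\{\sigma>k\}}}{a_onB_n^p}\left[\mathcal G\Big(\frac{\vartheta(z_n-W_k)}n,\frac{\Pi(z_n-W_k)}{B_n}\Big)+o(1)\right],\tag{14}$$
with a uniform error.

Since $\sigma=N_o(T)$, Lemma 8 shows that the factor $\chi$ on the left equals $1$ on $\mathcal E_n$, outside an event of probability at most $Ce^{-cn}$. Taking $t=0$ gives
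$$\mathbb P(\mathcal E_n)\sim\frac{c_0\,g_1(y)}{a_onB_n^p}.\tag{15}$$
Thus any event whose probability decays faster than every power of $n$ remains negligible given $\mathcal E_n$. In particular, Lemma 8 gives $N(T_n)/n\to a$ and $\#T_n/n\to1$ in probability.

### Step 2. Convergence before time 1

Let $0<t<1$. We use the standard extraction of a long excursion from (12), as in [6, §2.5].

The first reduced tree with more than $k$ vertices has law $\mathbb P(\,\cdot\mid\sigma>k)$. Its rescaled starting time converges, jointly with (12), to the start of the first excursion of $Y$ of duration greater than $t$. The number of earlier trees is geometric with parameter $\mathbb P(\sigma>k)$. Multiplied by $b_o/B_n$, it converges to the local time of that excursion, which is exponential with rate $\mathbf n(\zeta>t)$. Hence, as finite measures for the paths in (12) restricted to $[0,t]$,
$$(B_n/b_o)\,\mathbb P(\,\cdot\,;\sigma>k)\longrightarrow\mathbf n(\,\cdot\,;\zeta>t)\quad\text{weakly}.\tag{16}$$

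Optional stopping gives $\mathbb E[S_k+1;\sigma>k]=1$. We also have $\mathbf n[Y_t;\zeta>t]=1$. Indeed, at an independent exponential time of rate $q$, the mean of $Y-\inf Y$ is $q^{-1/\alpha}$. By the excursion formula, this mean equals
$$q^{1-1/\alpha}\int_0^\infty e^{-qs}\,\mathbf n[Y_s;\zeta>s]\,ds,$$
and $\mathbf n[Y_s;\zeta>s]$ is constant in $s$ by scaling.

We may therefore multiply the two sides of (16) by the nonnegative weights $b_o(S_k+1)/B_n$ and $Y_t$. The resulting total masses agree, which gives uniform integrability and preserves weak convergence.

Combine this with (14) and (15). Given $\mathcal E_n$, the paths in (12) converge on $[0,t]$ to the law
$$\frac{Y_t\,g_{1-t}(y-\mathbf Y_t)}{(1-t)\,g_1(y)}\,\mathbf 1_{\{\zeta>t\}}\,d\mathbf n.\tag{17}$$
These probability laws are consistent in $t$, being limits of consistent laws. They define a law $Q$ for $(\mathbf Y,H)$ on $[0,1)$.

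### Step 3. The end of the reduced tree

Given the reduced tree, its blobs are independent, and the law of each depends only on its number of exits. So the probability of seeing a given reduced tree together with $\mathcal E_n$ depends only on its multiset of outdegrees. The conditioned reduced tree is therefore invariant in law under mirror reflection.

Put $x=\lceil\varepsilon h_n\rceil$. Suppose that $R_j\ge x$ for some $j$ with $(1-\delta)a_on\le j<\sigma$. The reduced ancestor of $u_j$ at height $x$ has index at most $x+\sigma-j$ in the reflected tree. Since $h_n=o(n)$ and $\sigma/n\to a_o$,
$$\mathbb P\Big(\max_{(1-\delta)a_on\le j<\sigma}R_j\ge x\,\Big|\,\mathcal E_n\Big)\le\mathbb P\Big(\max_{j\le2\delta a_on}R_j\ge x\,\Big|\,\mathcal E_n\Big)+o(1).$$
By Step 2, the right side tends to $0$ as $n\to\infty$ and then $\delta\to0$.

Hence $H_t\to0$ as $t\uparrow1$ under $Q$. Moreover, the rescaled height process of the conditioned reduced tree, extended by zero, converges on $[0,\infty)$ to the process $H^y$ of (1).

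### Step 4. From the reduced tree to $T_n$

Fix $\varepsilon,C>0$, and choose $K$ with $\mathbb E[w\wedge K]\ge1/a_o-\varepsilon/4$. Without conditioning, each of the following fails with probability smaller than every power of $n$.

1. $D^*_{2n}\le\varepsilon h_n$. This follows from the exponential tail of $D$.
2. $|L_j-\mu R_j|\le\varepsilon h_n$ for all $j<\sigma$ with $R_j\le Ch_n$. Use the union bound from the first part of Lemma 7, with Chernoff's inequality for sums of copies of $\tau$, which has exponential moments.
3. $\sum_{i\le j<l}(w_j\wedge K)\ge(l-i)/a_o-\varepsilon n$ for all $0\le i\le l\le2n$. This follows from Hoeffding's inequality.

By (15), all three hold with conditional probability tending to $1$, as does $\sigma\le2n$. For $l\le\sigma$, the third property gives
$$t_l\ge l/a_o-\varepsilon n-KR_l,\qquad \#T-t_l\ge(\sigma-l)/a_o-\varepsilon n.$$
The first inequality holds because all blobs before $l$, except those of the $R_l$ strict ancestors of $u_l$, are complete at time $t_l$.

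Given $\mathcal E_n$, we know that $\#T/n\to1$, that $\sigma/n\to a_o$, and that $\max_{l\le\sigma}R_l/h_n$ is tight. Hence $\max_{l\le\sigma}|t_l-l/a_o|/n\to0$ in probability. Now (4), the first two properties and Step 3 give
$$(H^{T_n}_{\lfloor nt\rfloor}/h_n)_{t\ge0}\Rightarrow H^y.$$

### Step 5. The cases $p=1$ and $\alpha=2$

Let $g^Y_t$ be the density of $Y_t$. If $p=1$, then $y=0$ and the weight in (17) is
$$\frac{Y_t\,g^Y_{1-t}(-Y_t)}{(1-t)\,g_1^Y(0)}.\tag{18}$$
The resulting law $Q^{\rm exc}$ of $(Y,H)$ depends only on $\alpha$. To identify it, apply what we have proved to an aperiodic single-type law conditioned on its size. Duquesne's theorem [5, Theorem 3.1] says that the limit in that case is $H^{\rm exc}$. This proves Theorem 3.

If $\alpha=2$, write $\mathbf Y=Yv+\mathbf Y^\perp$, where $v$ is a fixed vector and $\mathbf Y^\perp$ is a Brownian motion independent of $Y$ with first coordinate zero. Up to a constant, $g_t(xv+v')=g_t^Y(x)\,g_t^\perp(v')$. Integrate out $\mathbf Y_t^\perp$ in (17), using $\mathbb Eg^\perp_{1-t}(y-\mathbf Y_t^\perp)=g_1^\perp(y)$. We again obtain (18).

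### Step 6. The case $\alpha<2$ and $p\ge2$

We first show that $Y$ has different laws under $Q$ and $Q^{\rm exc}$. On $[0,1/2]$, the density of the first law with respect to the second is
$$\varrho=\frac{g_1^Y(0)}{g_1(y)}\cdot\frac{\mathbf n\big[g_{1/2}(y-\mathbf Y_{1/2})\,\big|\,Y_s,\ s\le1/2\big]}{g^Y_{1/2}(-Y_{1/2})}.$$

The coordinates of $\mathbf Z$ are bounded below, so the jumps of $\mathbf X$ lie in the nonnegative orthant. Every jump of $\mathbf Y$ therefore has positive first coordinate. By the polar form of a stable Lévy measure, given $Y$ the jumps of $\mathbf Y$ are $\Delta Y_s\,\Theta_s$, with i.i.d. vectors $\Theta_s$. Since $p\ge2$, some coordinate of $\Theta$ is not deterministic.

Let $\mathcal A_j$ be the event that $\zeta>1/2$, that $Y_{1/2}\le1$, and that $Y$ makes at least $j$ jumps larger than $j$ before time $1/2$. Then $\mathbf n(\mathcal A_j)>0$ by the Markov property. Indeed, from any positive point and in any given time, the stable process can make these jumps and then end in $(0,1]$ without hitting $0$. By (18), $Q^{\rm exc}(\mathcal A_j)>0$.

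We use the Kolmogorov–Rogozin inequality [16] in the following form. Suppose that each of $j$ independent real variables gives mass at most $1-c$ to every interval of length $cl$. Then their sum gives mass at most $C(c)j^{-1/2}$ to every interval of length $2l$.

Apply it with $l=j$, conditionally on $Y$, to a non-deterministic coordinate of $j$ of the large jumps. The rest of $\mathbf Y_{1/2}$ is conditionally independent of these jumps. On $\mathcal A_j$ we obtain
$$\mathbf n\big(|\mathbf Y_{1/2}-y|\le j\,\big|\,Y_s,\ s\le1/2\big)\le Cj^{-1/2}.$$
Since $g^Y_{1/2}$ is bounded below on $[-1,0]$,
$$\varrho\le C\Big(j^{-1/2}+\sup_{|v|>j}g_{1/2}(v)\Big)\quad\text{on }\mathcal A_j.$$
For large $j$ this is less than $1$. So the two laws of $Y$ differ.

It remains to recover $Y$ from $H$. Under $\mathbf n$, the branch points of the tree coded by $H$ correspond to the jumps of $Y$, and each jump time is the first visit to its branch point [7, §4; 13]. By the Markov property at a jump of size $x$, the durations of the excursions of $H$ above that branch point form a Poisson process of intensity $x\,\mathbf n(\zeta\in\cdot)$. Consequently,
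$$x=\lim_{\varepsilon\downarrow0}\frac{\#\{\text{these excursions with duration}>\varepsilon\}}{\mathbf n(\zeta>\varepsilon)}.$$
The increments of $Y$ are the compensated sums of its jumps, and $Y_{0+}=0$. This recovers $Y$ from $H$ by a measurable rule that is unchanged when $H$ is multiplied by a positive constant.

The same rule works under $Q$ and $Q^{\rm exc}$. Both laws are absolutely continuous with respect to $\mathbf n$ on each $[0,t]$ with $t<1$. Under both, $H>0$ on $(0,1)$ and $H_{1-}=0$, so the subtree above each branch point is completed strictly before time $1$.

If $H^y$ had the law of $cH^{\rm exc}$, then $c>0$, and $Y$ would have the same law under $Q$ and $Q^{\rm exc}$. We have shown that it does not. This completes the proof of Theorem 4. ∎
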